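\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\catA}{\mathrm{cat}_{\mathrm{Am}}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Motion Planning and Simplicial Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capovilla, L\"oh and Moraschini proposed the amenable category of
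$X\times X$ as a lower bound for the topological complexity of $X$. We
show that this inequality fails for closed manifolds of every dimension
$n\geq5$, and by almost the largest possible margin. We construct a
closed $n$-manifold $M$ of positive simplicial volume, so that
$M\times M$ has amenable category $2n$, whose topological complexity is
at most $n+4$. No manifold of positive simplicial volume has
topological complexity below $n+1$.

The construction starts from aspherical spaces in which the external
square of a bounded cohomology class has small sectional category
weight. Framed surgery converts a parametrised form of this estimate
into a motion planner.
\end{abstract}

\maketitle

\section{Introduction}

To program a robot whose states form a space $X$, one has to choose a
path between each pair of states. Usually no single continuous rule
does this. The number of rules needed is a homotopy invariant of $X$,
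introduced by M.~Farber \cite{Far} on the basis of the following notion
of A.~S.~Schwarz \cite{Sch}.

\begin{definition}
The \emph{sectional category} $\secat(p)$ of a fibration $p$ is the
least $k$ such that the base is a union of $k+1$ open sets, each
admitting a section of $p$. The \emph{topological complexity} $\TC(X)$
of a connected space $X$ is the sectional category of the end-point
fibration $PX\to X\times X$, where $PX$ is the space of paths in $X$.
\end{definition}

For a finite complex one has $\cat(X)\leq\TC(X)\leq2\dim X$, where
$\cat$ is the Lusternik--Schnirelmann category. A torus attains the
lower bound. Negative curvature forces the upper bound: following work
of Farber and Mescher \cite{FM}, Dranishnikov \cite{Dr2} proved a
theorem on hyperbolic groups which gives $\TC(M)=2n$ for closed
negatively curved $n$-manifolds.

A much more flexible form of hyperbolicity is positivity of Gromov's
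simplicial volume $\|M\|$. It is an obstruction to covering $M$ by few
amenable open sets, and so it bounds from below the \emph{amenable
category} $\catA$. Capovilla, L\"oh and Moraschini
\cite[Section~8]{CLM} asked for which spaces
\begin{equation}\label{question}
\catA(X\times X)\leq\TC(X).
\end{equation}
They verified (\ref{question}) for several classes, including
aspherical spaces with hyperbolic fundamental group, and K.~Li
\cite{Li} proved it for all right-angled Artin groups. See \cite{EM}
for recent work on categories of this kind. To our knowledge no space
violating (\ref{question}) has been found before. For a closed
$n$-manifold with $\|M\|>0$, the inequality predicts that $\TC(M)=2n$.

In this paper we show that (\ref{question}) is false. Our main result,
Theorem \ref{main}, provides for every $n\geq5$ a closed smooth
$n$-manifold $M$ with
\[
\|M\|>0,\qquad \catA(M\times M)=2n,\qquad \TC(M)\leq n+4 .
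\]
It is stated in Section \ref{secam}, where we also prove that $\|M\|>0$
implies $\TC(M)\geq n+1$. The theorem is therefore optimal up to an
additive error of $3$.

We use a notion from the paper \cite{FG} of Farber and Grant. They
defined the sectional category weight of a cohomology class and
estimated it by pulling the class back to a fibrewise join. By
describing such a join for an aspherical space, they showed that an
equivariant external square $u\otimes u$ has weight at least two.
Weights have since been used to prove that $\TC$ is maximal, for
example in \cite{GM}. We also study an external square in a fibrewise
join, but we look for aspherical spaces where its weight is
\emph{small}. Suitable groups are described in Section \ref{secgroups},
and the weight is estimated in Section \ref{secweight}.

Small weight does not by itself give an upper bound for $\TC$. The
closest earlier work in that direction is by Costa and Farber \cite{CF}
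and by Cohen and Vandembroucq \cite{CV}. For certain abelian
fundamental groups, the latter authors use the Pontryagin product to
show that the top obstruction vanishes, so that $\TC<2n$. Our groups
are far from abelian, but they have a substitute for this product, and
we need to remove almost $n$ obstructions. For this purpose Section
\ref{seccomp} develops a parametrised form of the weight estimate, and
Section \ref{secframed} turns it into a motion planner on a framed
manifold. That weights can give upper bounds on framed manifolds was
shown, for $\cat$, by Rudyak \cite{Rud}; we use the stable Euler class
of Klein and Williams \cite{KW}. The proof is completed in Section
\ref{secproof}.

\emph{All invariants of category type are normalised to vanish on a
point. Homology is rational unless other coefficients are shown. A map
is $c$-connected if its homotopy fibres are $(c-1)$-connected, and a
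spectrum is $c$-connective if its homotopy groups vanish below degree
$c$.}

\section{Amenable category}\label{secam}

\begin{definition}
An open set $U\subseteq X$ is \emph{amenable} if the image of
$\pi_1(U,x)\to\pi_1(X,x)$ is an amenable group for every $x\in U$. The
\emph{amenable category} $\catA(X)$ is the least $k$ such that $X$ is a
union of $k+1$ amenable open sets.
\end{definition}

Since $\catA\leq\cat$, every finite connected complex satisfies
\begin{equation}\label{trivial}
\catA(X\times X)\leq2\,\cat(X)\leq2\,\TC(X).
\end{equation}

The $\ell^1$-norm on singular chains induces a seminorm on
$H_*(X;\R)$, which continuous maps do not increase. The simplicial
volume $\|M\|$ of a closed connected oriented manifold is the seminorm
of its fundamental class. We use the following results of Gromov
\cite{Gro}.
\begin{enumerate}
\item[(G1)] A homology class has positive seminorm if and only if some
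bounded cohomology class is non-zero on it. The classifying map
$X\to B\pi_1(X)$ preserves the seminorm.
\item[(G2)] Closed oriented hyperbolic manifolds have positive
simplicial volume, and $\|M\times N\|\geq\|M\|\,\|N\|$.
\item[(G3)] The seminorm vanishes on $H_j(X;\R)$ for $j>\catA(X)$.
\end{enumerate}
In particular, $\catA(M\times M)=2\dim M$ whenever $\|M\|>0$.

We shall also use Schwarz's theorem \cite[Theorem 3]{Sch} that
$\secat(p)\leq k$ if and only if the fibrewise join of $k+1$ copies of
$p$ has a section.

\begin{proposition}\label{lower}
If $M$ is a closed connected oriented manifold of dimension $n\geq1$
with $\|M\|>0$, then $\TC(M)\geq n+1$.
\end{proposition}

\begin{proof}
Suppose that $\TC(M)\leq n$, and put $G=\pi_1(M)$. Take a section of
the $(n+1)$-fold fibrewise join, and replace paths by their homotopy
classes. As in \cite{FGLO}, this gives a $G\times G$-equivariant map
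$\phi\colon\tilde M\times\tilde M\to G^{*(n+1)}$, where $(a,b)$ acts on
$G$ by $g\mapsto agb^{-1}$.

Let $Y$ be the quotient of $G^{*(n+1)}$ by the first copy of $G$. It is
an $n$-dimensional subcomplex of Milnor's model of $BG$. Its
$n$-simplices correspond to tuples $(1,g_1,\dots,g_n)$, on which the
second copy of $G$ acts by conjugation. For each $y\in\tilde M$ the map
$\phi(-,y)$ descends to a classifying map $\phi_y\colon M\to Y$. The
class $z=(\phi_y)_*[M]\in H_n(Y)$ does not depend on $y$, and
$\phi_{by}=b\phi_y$, so $z$ is $G$-invariant.

Since $\dim Y=n$, the class $z$ is a simplicial cycle, and $G$ permutes
the finitely many simplices occurring in it. All their entries
therefore lie in the subgroup $A\subseteq G$ of elements with finite
conjugacy class, and $z$ comes from $H_n(BA)$. Each finitely generated
subgroup of $A$ has centre of finite index, so $A$ is amenable. By (G3)
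and (G1) we get $\|M\|=0$.
\end{proof}

Our main result says that little more is true.

\begin{theorem}\label{main}
For every $n\geq5$ there is a closed connected smooth stably
parallelisable $n$-manifold $M$ such that
\[
\|M\|>0\quad\text{and}\quad\TC(M)\leq n+4 .
\]
\end{theorem}

The proof is given in Section \ref{secproof}. Since $n+4<2n$ for
$n\geq5$, the theorem has the following consequence.

\begin{corollary}
Inequality (\ref{question}) fails for some closed manifold in each
dimension $n\geq5$. The factor $2$ in the inequality
$\catA(X\times X)\leq2\,\TC(X)$ of (\ref{trivial}) cannot be replaced
by a smaller one, even if an additive constant is allowed.
\end{corollary}

\begin{remark}
The fundamental group of our manifold acts properly and cocompactly by
isometries on a product of hyperbolic spaces. It has torsion, so $M$ is
not aspherical. We do not decide whether (\ref{question}) holds for all
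aspherical spaces, or for all closed $4$-manifolds.
\end{remark}

\section{Homology of wreath products}\label{secgroups}

\begin{lemma}\label{sphere}
For each odd $p\geq3$ there is a group $\Lambda_p$ with the rational
homology of $S^p$, such that a generator of $H_p(\Lambda_p)$ has
positive seminorm. A subgroup of finite index in $\Lambda_p$ is the
fundamental group of a closed aspherical manifold.
\end{lemma}

\begin{proof}
In $V=\mathbb H^3\times(\mathbb H^2)^{(p-3)/2}$ let $Q$ be the product
of a right-angled dodecahedron and right-angled pentagons. The
reflections in the facets of $Q$ generate a discrete group with
fundamental chamber $Q$. Let $\Lambda_p$ be its orientation-preserving
subgroup. Then $V/\Lambda_p$ is the double of $Q$, which is a
$p$-sphere. Since $V$ is contractible and the stabilisers are finite,
$H_*(\Lambda_p)\cong H_*(S^p)$.

By Selberg's lemma, applied in each factor, $\Lambda_p$ contains with
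finite index the fundamental group of a product $N$ of closed oriented
hyperbolic manifolds. The transfer $H_p(\Lambda_p)\to H_p(N)$ is
injective and is bounded for the seminorms. By (G2) we have $\|N\|>0$,
and the lemma follows.
\end{proof}

Fix $n\geq5$ for the rest of the paper. Write $n=p_1+\dots+p_r$ with
all $p_s\geq3$ odd; for instance use $n$ itself if $n$ is odd, and
$3+(n-3)$ if $n$ is even. For $i\geq1$ put
\[
\Gamma_i=\prod_{s=1}^r\big((\Lambda_{p_s})^i\rtimes\Sigma_i\big),
\qquad K_i=B\Gamma_i ,
\]
where $\Sigma_i$ is the symmetric group and $B$ is the bar
construction. Juxtaposition defines homomorphisms
$\Gamma_i\times\Gamma_j\to\Gamma_{i+j}$, and hence strictly associative
maps
\[
\mu\colon K_i\times K_j\to K_{i+j}.
\]
We regard $K_i$ as a subspace of $K_{i+j}$ by $y\mapsto\mu(y,*)$.

Let $a_s\in H_{p_s}(K_1)$ be a generator coming from the $s$-th factor,
and let $\alpha\in H_n(K_1)$ be the cross product of these generators.
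Rational stable homotopy is rational homology. So after rescaling $a_1$
we may fix a stable map $S^n\to\Sigma^\infty K_{1+}$ representing
$\alpha$. We denote this map, and its images in other spaces, by
$\alpha$ as well.

\begin{proposition}\label{groups}
\begin{enumerate}
\item[(a)] The inclusions $K_1\subset K_2\subset\cdots$ identify all
the $H_*(K_i)$ with one graded vector space $H$. Each map $\mu$ induces
on $H$ the multiplication of the exterior algebra on the primitive
classes $a_1,\dots,a_r$. In particular $H$ vanishes above degree $n$,
and $\alpha$ spans $H_n$.
\item[(b)] The class $\alpha$ has positive seminorm in every $K_i$.
\item[(c)] Each $K_i$ is homotopy equivalent to a complex with finite
skeleta.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) and (b) it suffices to treat one factor $\Lambda=\Lambda_p$,
with generator $a$, and then to take cross products.

(a) The homology of $\Lambda^i\rtimes\Sigma_i$ is the space of
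$\Sigma_i$-coinvariants of $(\Q\oplus\Q a)^{\otimes i}$. Since $p$ is
odd, a tensor with two factors $a$ is identified with its negative. The
tensors with one factor $a$ are identified with one another. This gives
both the additive and the multiplicative statement, and $a$ is
primitive for degree reasons.

(b) By (G1) there is a bounded class $v\in H^p_b(\Lambda;\R)$ with
$\langle v,a\rangle=1$. The sum of its pull-backs under the $i$
projections $\Lambda^i\to\Lambda$ is $\Sigma_i$-invariant. By transfer
this sum extends to a bounded class of $\Lambda^i\rtimes\Sigma_i$,
which again takes the value $1$ on $a$.

(c) By Lemma \ref{sphere}, a subgroup of finite index in $\Gamma_i$ has
a finite classifying space.
\end{proof}

\section{Sectional category weight}\label{secweight}

We recall the definition from \cite{FG}, for the path fibration of a
connected space $Y$.

\begin{definition}
A class $\xi\in H^*(Y\times Y)$ has \emph{weight} $\wgt(\xi)\geq m$ if
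$f^*\xi=0$ for every map $f\colon Z\to Y\times Y$ along which the path
fibration pulls back to a fibration of sectional category less than
$m$.
\end{definition}

Let $(q_1,q_2)\colon E_k(Y)\to Y\times Y$ be the fibrewise join of
$k+1$ copies of the path fibration. Its points are formal convex
combinations $\sum_{j=0}^kt_j\gamma_j$ of paths with common end-points.
Its fibres are $(k-1)$-connected. The path fibration pulled back to
$E_k(Y)$ has sectional category at most $k$, so a class which is
non-zero on $E_k(Y)$ has weight at most $k$.

Adding coordinates which stay at rest does not increase the number of
paths in such a combination. Thus we have maps
\begin{equation}\label{action}
\hat\mu\colon K_i\times E_k(K_j)\to E_k(K_{i+j}),\qquad
\Big(y,\sum t_m\gamma_m\Big)\mapsto\sum t_m\,\mu(y,\gamma_m).
\end{equation}
We write $a\cdot z=\hat\mu_*(a\times z)$. Then
$a\cdot(b\cdot z)=(ab)\cdot z$. If $z$ projects to
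$\bar z\in H\otimes H$, then $a\cdot z$ projects to $\Delta(a)\bar z$,
where $\Delta$ is the coproduct of $H$.

\begin{proposition}\label{weight}
Let $u\in H^n(K_2;\Q)$ be dual to $\alpha$. Then $u\times u$ is a
bounded class of degree $2n$, and $\wgt(u\times u)\leq n$.
\end{proposition}

\begin{proof}
Boundedness follows from Proposition \ref{groups}. The map
$E_n(K_1)\to K_1\times K_1$ is $n$-connected, so $1\otimes\alpha$ lifts
to a class $\ell\in H_n(E_n(K_1))$. Since $H$ vanishes above degree
$n$, the class $\alpha\cdot\ell$ projects to
$\Delta(\alpha)(1\otimes\alpha)=\alpha\otimes\alpha$. Hence $u\times u$
is non-zero on $E_n(K_2)$.
\end{proof}

By (G3), the same class has weight $2n$ with respect to amenable
covers. This discrepancy is the source of Theorem \ref{main}.

\section{Compressions}\label{seccomp}

The cycle $\alpha\cdot\ell$ is swept out by a family of $n$-cycles, one
for each initial state. In this section we keep track of the whole
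family. From now on we put
\[
k=n+3,\qquad E(Y)=E_k(Y),\qquad E(Y,x)=q_1^{-1}(x).
\]

A \emph{local system} on a space $X$ means a parametrised spectrum,
that is, a functor from the $\infty$-groupoid $X$ to spectra
\cite{MS,ABG}. We write $\Sec(X;\cL)$ for the homotopy limit of $\cL$,
its spectrum of sections, and $\int_X\cL$ for its homotopy colimit.
Pull-backs of local systems are usually left implicit. If $\cL$ is
$c$-connective, then $\int_X\cL$ is $c$-connective and $\Sec(X;\cL)$ is
$(c-\dim X)$-connective. We put $C(X)=H\Q\wedge X_+$.

For a connected space $Y$, let $\cJ_Y$ be the local system on
$Y\times Y$ defined by the fibrewise cofibre sequence
\[
\Sigma^\infty\big((q_1,q_2)^{-1}(x,y)\big)_+\longrightarrow\Sph
\overset{e}{\longrightarrow}\cJ_Y(x,y).
\]
The element $e\in\pi_0\Sec(Y\times Y;\cJ_Y)$ is the stable Euler class
of the join \cite{KW}. By rationalising and taking the colimit over $y$,
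or over both variables, we obtain a local system $\cW_Y$ on $Y$ and a
spectrum $T(Y)$. They fit into cofibre sequences
\begin{gather}
C(E(Y,x))\overset{q_2}{\longrightarrow}C(Y)\longrightarrow\cW_Y(x),
\label{W}\\
C(E(Y))\longrightarrow C(Y\times Y)\longrightarrow T(Y).\label{T}
\end{gather}
All these objects are natural in $Y$.

\begin{lemma}\label{conn}
The objects $\cJ_Y$, $\cW_Y$ and $T(Y)$ are $(k+1)$-connective. If
$Y\to Z$ is $c$-connected, $c\geq2$, then the maps $\cJ_Y\to\cJ_Z$,
$\cW_Y\to\cW_Z$ and $T(Y)\to T(Z)$ have $(c+k+1)$-connective cofibres.
\end{lemma}

\begin{proof}
The fibre of $\cJ_Y$ is the suspension of a join, namely
$(\Sigma^\infty\Sigma\Omega Y)^{\wedge(k+1)}$. Each factor is
$1$-connective, and the map
$\Sigma^\infty\Sigma\Omega Y\to\Sigma^\infty\Sigma\Omega Z$ has
$(c+1)$-connective cofibre. Changing one factor at a time proves the
claims about $\cJ$. Colimits preserve connectivity. Finally, replacing
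$Y$ by $Z$ as the indexing space of a colimit of $\cJ_Z$ adds cells of
dimension at least $c+1$, and so has $(c+k+2)$-connective cofibre.
\end{proof}

\begin{definition}
Let $\alpha\colon S^n\to\Sigma^\infty Y_+$ be a stable map and let
$X\to Y$ be a map of spaces. A \emph{compression} of $\alpha$
\emph{over $X$ in $Y$} is a null-homotopy of the map of local systems
on $X$
\[
w\colon S^n\overset{\alpha}{\longrightarrow}C(Y)\longrightarrow\cW_Y ,
\]
in which the first two systems are constant.
\end{definition}

Compressions exist if and only if $w=0$ in $\pi_n\Sec(X;\cW_Y)$. Their
homotopy classes then form a torsor under $\pi_{n+1}\Sec(X;\cW_Y)$. By
(\ref{W}), a compression amounts to a map of local systems
$\lambda\colon S^n\to C(E(Y,-))$ on $X$ together with a homotopy
$q_2\lambda\simeq\alpha$.

Suppose now that $\alpha$ is the image of a given stable map
$S^n\to\Sigma^\infty X_+$, and let $g$ be a compression. Taking the
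colimit over $X$ gives a null-homotopy of $X_+\wedge S^n\to T(Y)$.
Composing with $\alpha\wedge1$ gives a null-homotopy of
\begin{equation}\label{square}
S^n\wedge S^n\overset{\alpha\wedge\alpha}{\longrightarrow}
C(Y\times Y)\longrightarrow T(Y).
\end{equation}
Reversal of paths is an involution $\rho$ of $E(Y)$ which exchanges
$q_1$ and $q_2$. It turns $g$ into a compression $g'$ with the roles of
the two variables exchanged, and $g'$ gives a second null-homotopy of
(\ref{square}). We denote the difference of the two null-homotopies by
\[
\delta(g)\in\pi_{2n+1}T(Y),
\]
and call $g$ \emph{symmetric} if $\delta(g)=0$. The class $\delta(g)$
is natural in $Y$, and is unchanged if $g$ is restricted to a subspace
of $X$ from which $\alpha$ comes.

By (\ref{T}), the two null-homotopies determine lifts
$\xi,\xi'\in H_{2n}(E(Y))$ of $\alpha\times\alpha$. Here $\xi$ is the
value of the family $\lambda$ on $\alpha\in H_n(X)$, and
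\begin{equation}\label{boundary}
\xi'=\pm\rho_*\xi,\qquad\partial\delta(g)=\pm(\xi-\xi').
\end{equation}

The parametrised form of Proposition \ref{weight} is as follows.

\begin{proposition}\label{tower}
For each $i\geq1$ there is a compression $h_i$ of $\alpha$ over $K_i$
in $K_{i+1}$, such that
\begin{enumerate}
\item[(a)] $h_i$ and $h_{i+1}$ are homotopic as compressions over $K_i$
in $K_{i+2}$;
\item[(b)] $\delta(h_1)$ maps to zero in $\pi_{2n+1}T(K_3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For constant coefficients we have
\[
\pi_m\Sec(K_i;C(K_j))=\prod_d\mathrm{Hom}(H_d,H_{d+m}).
\]
This group is zero for $m=n+1$. For $m=n$ it is identified with $H_n$
by restriction to the base point. Consequently a family $\lambda$ over
$K_i$ comes from a compression in $K_j$ as soon as $q_2\lambda$
represents $\alpha$ at the base point. Moreover, the homotopy class of
$\lambda$ determines that of the compression.

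The maps $q_2\colon E(K_j,*)\to K_j$ are $k$-connected, and so are
isomorphisms on $H_n$. Let $\ell\in H_n(E(K_1,*))$ correspond to
$\alpha$. The map (\ref{action}) sends $\{y\}\times E(K_j,*)$ into
$E(K_{i+j},y)$. It therefore gives a map of local systems on $K_i$,
with constant source,
\begin{equation}\label{family}
C(E(K_j,*))\longrightarrow C(E(K_{i+j},-)).
\end{equation}
Let $\lambda_i$ be the image of $\ell$ under (\ref{family}) with $j=1$.
At the base point $q_2\lambda_i$ represents
$\mu_*(1\times\alpha)=\alpha$. Hence $\lambda_i$ defines a compression
$h_i$.

(a) Consider $\lambda_i$ and $\lambda_{i+1}$ as families over $K_i$ in
$K_{i+2}$. Both are obtained from (\ref{family}) with $j=2$. The first
comes from the image of $\ell$ under $\mu(-,*)\colon K_1\to K_2$, and
the second from its image under $\mu(*,-)$. These two classes in
$H_n(E(K_2,*))$ are equal, since both project to $\alpha$.

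(b) Regard $\ell$ as a class in $H_n(E(K_1))$. It projects to
$1\otimes\alpha$, and $\rho_*\ell$ projects to $\alpha\otimes1$. Since
$\hat\mu$ commutes with $\rho$, the two lifts attached to $h_1$ are
$\xi=\pm\alpha\cdot\ell$ and $\xi'=\pm\alpha\cdot\rho_*\ell$.

Modulo the ideal of $H\otimes H$ generated by the elements
$\Delta(a_s)=a_s\otimes1+1\otimes a_s$, we have
$a_s\otimes1\equiv-1\otimes a_s$. Hence
\[
\alpha\otimes1=\pm1\otimes\alpha+\sum_s\Delta(a_s)\bar z_s
\]
for some $\bar z_s\in H\otimes H$ of degree $n-p_s$. The maps
$H_*(E(K_j))\to H\otimes H$ are bijective in degrees at most $n$. So
$\bar z_s$ lifts to $z_s\in H_*(E(K_1))$, and
\[
\rho_*\ell=\pm\ell+\sum_sa_s\cdot z_s\quad\text{in }H_n(E(K_2)).
\]
Multiply this by $\alpha\in H_n(K_1)$. Since $\alpha a_s=0$ in
$H_*(K_2)$, we find that $\xi'=\pm\xi$ in $H_{2n}(E(K_3))$. Both
classes project to $\alpha\otimes\alpha\neq0$, so $\xi'=\xi$ there.
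Finally, the boundary map $\pi_{2n+1}T(K_3)\to H_{2n}(E(K_3))$ is
injective because $H_{2n+1}(K_3\times K_3)=0$. The claim now follows
from (\ref{boundary}).
\end{proof}

\section{Framed manifolds}\label{secframed}

This section makes no use of the groups $\Gamma_i$. Put
$c=\lfloor n/2\rfloor$. A closed stably framed $n$-manifold $M$ has a
stable fundamental class $[M]\colon S^n\to\Sigma^\infty M_+$.

\begin{theorem}\label{surgery}
Let $B$ be a finite connected complex, and suppose that
$\alpha\colon S^n\to\Sigma^\infty B_+$ has a symmetric compression over
$B$ in $B$. Then there are an integer $t\geq1$, a closed connected
smooth stably framed $n$-manifold $M$ and a $c$-connected map
$f\colon M\to B$, such that $f_*[M]=t\alpha$ and $\TC(M)\leq n+4$.
\end{theorem}

We need two lemmas. The first removes the stable obstruction to motion
planning with paths in $B$, and the second passes to paths in $M$.

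\begin{lemma}\label{euler}
Under the hypotheses of Theorem \ref{surgery} there is an integer
$t\geq1$ with the following property. If $M$ is a closed stably framed
$n$-manifold and $f\colon M\to B$ is $c$-connected with
$f_*[M]=t\alpha$, then $(f\times f)^*e=0$ in
$\pi_0\Sec(M\times M;\cJ_B)$.
\end{lemma}

\begin{proof}
Sending a local system $P$ on $B$ to the functor
$\cL\mapsto\int_BP\wedge\cL$ identifies local systems with
colimit-preserving functors from local systems to spectra. For two such
functors put
\[
\langle P,Q\rangle=\int_{(x,y)\in B\times B}
P(x)\wedge Q(y)\wedge\cJ_B(x,y).
\]
This is the result of applying $P$ to $\cJ_B$ in the first variable and
$Q$ in the second. The pairing preserves colimits in each argument. If
the local system $P$ is $c$-connective, then $\langle P,P\rangle$ is
$(2c+k+1)$-connective.

Since $B$ is finite, the functor $D=\Sigma^n\Sec(B;-)$ preserves
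colimits, and $e$ is an element of $\pi_{2n}\langle D,D\rangle$.
Evaluation of sections on $\alpha$ is a natural transformation
$\cap\,\alpha\colon D\to\int_B$. Put $R=H\Q\wedge\int_B$, and let $F$
be the fibre of the induced map $D\to R$. Then $\langle F,F\rangle$ is
the total fibre of the square formed by $\langle D,D\rangle$,
$\langle D,R\rangle$, $\langle R,D\rangle$ and $\langle R,R\rangle$. In
other words, there is a fibre sequence
\begin{equation}\label{total}
\langle F,F\rangle\longrightarrow\langle D,D\rangle\longrightarrow
\langle D,R\rangle\times_{\langle R,R\rangle}\langle R,D\rangle .
\end{equation}
Here $\langle D,R\rangle=\Sigma^n\Sec(B;\cW_B)$, and the image of $e$
in it is $w$. The same holds for $\langle R,D\rangle$ with the
variables exchanged. Both map to $\langle R,R\rangle=T(B)$ by
evaluation on $\alpha$, and the image of $e$ there is (\ref{square}).

A symmetric compression and its reversal give null-homotopies of the
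images of $e$ in $\langle D,R\rangle$ and $\langle R,D\rangle$, and
these agree up to homotopy in $\langle R,R\rangle$. So $e$ vanishes in
the last term of (\ref{total}), and lifts to $\langle F,F\rangle$.

Let $F_t$ be the fibre of $\cap\,t\alpha\colon D\to\int_B$. Writing
rationalisation as a telescope, we see that $F$ is the colimit of the
$F_t$ for $t=1!,2!,3!,\dots$. Hence $e$ lifts to
$\langle F_t,F_t\rangle$ for some $t$, which we now fix.

Let $f\colon M\to B$ be as in the statement. Then $\cap\,t\alpha$
factors as
\[
D\overset{f^*}{\longrightarrow}\Sigma^n\Sec(M;-)
\overset{\cap[M]}{\longrightarrow}\int_M
\overset{f_*}{\longrightarrow}\int_B .
\]
The middle arrow is an equivalence, by Atiyah duality with local
coefficients for the framed manifold $M$ \cite[Chapters 18--19]{MS}.
Let $N$ be the fibre of $f_*$. As a local system, its fibres are the
reduced suspension spectra of the homotopy fibres of $f$, so it is
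$c$-connective. The factorisation gives a map $F_t\to N$ covering
$D\to\int_M$. Therefore the image of $e$ in
\[
\Big\langle\int_M,\int_M\Big\rangle\simeq
\Sigma^{2n}\Sec(M\times M;\cJ_B),
\]
which is $(f\times f)^*e$, comes from $\pi_{2n}\langle N,N\rangle$.
This group is zero, since $2c+k+1>2n$.
\end{proof}

\begin{lemma}\label{lift}
Let $M$ be a closed connected smooth $n$-manifold and $f\colon M\to B$
a $c$-connected map with $(f\times f)^*e=0$. Then $\TC(M)\leq k+1$.
\end{lemma}

\begin{proof}
We first destabilise, as in \cite{KW}. Let $Z$ be the fibre of
$(f\times f)^*E(B)\to M\times M$, and let $Z'$ be the homotopy fibre of
$\Omega^\infty\Sigma^\infty Z_+\to\Omega^\infty\Sph$ over the unit. The
hypothesis says that the associated fibration with fibre $Z'$ has a
section. Since $Z$ is $(k-1)$-connected, the natural map $Z\to Z'$ is
$(2k-1)$-connected by Freudenthal's theorem. As $2n\leq2k-1$, the
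fibration $(f\times f)^*E(B)$ has a section too. Hence $M\times M$ has
an open cover $U_0,\dots,U_k$ with continuous maps
$s_j\colon U_j\to PB$, such that $s_j(x,y)$ runs from $f(x)$ to $f(y)$.

Next we add one set, by the device of Kolmogorov and Ostrand (compare
\cite{Dr1}). For each $j$, the points belonging to $U_j$ and to no
other member of the cover form a closed set. These closed sets are
pairwise disjoint, so they have pairwise disjoint open neighbourhoods
$V_j\subseteq U_j$. Put $U_{k+1}=\bigcup_jV_j$, and let $s_{k+1}=s_j$
on $V_j$. Every point now lies in at least two of
$U_0,\dots,U_{k+1}$. Triangulate $M\times M$ so finely that each closed
simplex lies in at least two of them.

Let $\Phi_j\to U_j$ be the fibration whose fibre over $(x,y)$ consists
of a path $\gamma$ in $M$ from $x$ to $y$, together with a homotopy
from $f\gamma$ to $s_j(x,y)$ fixing the end-points. This fibre is a
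homotopy fibre of $\Omega M\to\Omega B$, so it is $(c-2)$-connected.
Forgetting the homotopy maps $\Phi_j$ to $PM$.

For a closed simplex $\sigma$, let $Z_\sigma\to\sigma$ be the fibrewise
join of $k+2$ fibrations, the $j$-th being $\Phi_j$ if
$\sigma\subseteq U_j$ and $PM$ otherwise. All the factors have
non-empty fibres, and at least two have $(c-2)$-connected fibres. So
the fibre of $Z_\sigma$ is $(2c+k-2)$-connected, and $2c+k-2\geq2n$.
For faces $\tau\subset\sigma$, forgetting homotopies gives compatible
maps $Z_\tau\to Z_\sigma|_\tau$. By induction on $\dim\sigma$ we can
therefore choose sections of all the $Z_\sigma$ compatible with these
maps. Their images in $E_{k+1}(M)$ fit together to a section over
$M\times M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
Take $t$ from Lemma \ref{euler}. By the Pontryagin--Thom construction,
$t\alpha$ is represented by a map $f\colon M\to B$ from a closed stably
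framed $n$-manifold. Since $B$ is a finite complex, framed surgery
below the middle dimension makes $f$ $c$-connected without changing its
bordism class \cite[Theorem 1.2]{Wall}. Lemmas \ref{euler} and
\ref{lift} then give $\TC(M)\leq k+1=n+4$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Proposition \ref{tower} compresses $\alpha$ over each $K_i$ only in the
larger space $K_{i+1}$, whereas Theorem \ref{surgery} requires the two
spaces to coincide. However, by Lemma \ref{conn}, a compression over a
$d$-dimensional complex needs only the $(d-1)$-skeleton of the larger
space. So we lower the dimension by one each time we enlarge the group,
and the process stops.

Using Proposition \ref{groups}(c) and mapping cylinders, choose CW
complexes $K'_1\subset K'_2\subset\dots\subset K'_n$ with finite
skeleta, and compatible homotopy equivalences $K'_i\to K_i$. For
$1\leq i\leq n$ put
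\[
d_i=n+2-i,\qquad L_i=(K'_i)^{(d_i)},\qquad B_i=L_1\cup\dots\cup L_i,
\]
and let $B=B_n$. Each $B_i$ is a finite complex, and $B_i\to K_i$ is
$d_i$-connected, where $d_i\geq2$. The intersection
\[
O_i=B_i\cap L_{i+1}=(K'_i)^{(d_{i+1})}
\]
is contained in $L_i$. Since $d_1>n$, the stable map $\alpha$ lifts to
$L_1$. We fix a lift, and so obtain $\alpha$ in every $B_i$.

\begin{proposition}\label{stair}
The map $\alpha$ has a symmetric compression over $B$ in $B$.
\end{proposition}

\begin{proof}
Let $X\subseteq B_j$ be a subcomplex with $\dim X\leq d_j+1$. By Lemma
\ref{conn}, the cofibre of
\[
\Sec(X;\cW_{B_j})\longrightarrow\Sec(X;\cW_{K_j})
\]
is $k$-connective. As $k=n+3$, this map is an isomorphism on $\pi_n$
and $\pi_{n+1}$. Hence homotopy classes of compressions over $X$ in
$B_j$ correspond bijectively to those in $K_j$.

Apply this first with $X=L_i$ and $j=i+1$, for $i\leq n-1$. We get a
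compression $g_i$ over $L_i$ in $B_{i+1}$ which corresponds to the
restriction of $h_i$. Apply it next with $X=O_i$ and $j=i+2$, for
$i\leq n-2$. By Proposition \ref{tower}(a), the restrictions of $g_i$
and $g_{i+1}$ to $O_i$ are homotopic in $B_{i+2}$, and so in $B$.

The complex $B_{i+1}$ is the union of $B_i$ and $L_{i+1}$ along
$O_i\subseteq L_i$. We may therefore glue $g_1,\dots,g_{n-1}$, one at a
time, to a compression over $B_{n-1}$ in $B$. The remaining cells of
$B$ have dimension at most $d_n=2$, and $\cW_B$ is $(n+4)$-connective.
So this compression extends to a compression $g$ over $B$.

The restriction of $g$ to $L_1$ is homotopic to $g_1$, and $\alpha$
comes from $L_1$. Hence $\delta(g)$ is the image of
$\delta(g_1)\in\pi_{2n+1}T(B_2)$. By Proposition \ref{tower}(b), the
class $\delta(g_1)$ vanishes in $\pi_{2n+1}T(K_3)$. The map
$\pi_{2n+1}T(B_3)\to\pi_{2n+1}T(K_3)$ is injective by Lemma \ref{conn},
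because $d_3+k+1=2n+3$. So $\delta(g_1)$ already vanishes in
$\pi_{2n+1}T(B_3)$, and $\delta(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{stair} and Theorem \ref{surgery} there is a closed
connected smooth stably parallelisable $n$-manifold $M$ with
$\TC(M)\leq n+4$, and a $2$-connected map $M\to B\to K_n$ sending $[M]$
to $t\alpha$ for some $t\geq1$. In particular $\pi_1(M)\cong\Gamma_n$.
By Proposition \ref{groups}(b), the class $t\alpha$ has positive
seminorm in $K_n$. Maps do not increase the seminorm, so $\|M\|>0$.
\end{proof}

\end{document}
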